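# All escape rates of quantum graph eigenvalues, for arbitrary edge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko, Borisov, King and Royer proved that on a graph with leads and a core shrinking at a single rate $\varepsilon$, negative eigenvalues escape only at the rates $\varepsilon^{-1}$ and $\varepsilon^{-2/3}$. We remove all assumptions on the edge lengths. Uniformly in the lengths, every large negative eigenvalue is comparable to one of
$$-(\ell_e\ell_f)^{-1/2},\qquad -\ell_e^{-2/3},\qquad -\ell_f/\ell_e .$$
A matching computed from the vertex conditions determines which of these occur and how often. We also find the leading coefficients and, for integer power laws, convergent expansions. The same method gives the order of every eigenvalue of a small compact graph. In the single-scale case it classifies the whole negative spectrum and corrects the known formula for the coefficient of $\varepsilon^{-2/3}$.

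## 1. Introduction

Consider a metric graph with $n\ge1$ finite edges of lengths $\ell_1,\dots,\ell_n$ and $p\ge0$ half-lines (leads). Put $m=2n+p$. For a function $\psi$ on the graph, let $\Psi,\Psi'\in\mathbb C^m$ be its values and inward derivatives at the edge ends. Every self-adjoint realization $H$ of $-d^2/dx^2$ is given [6] by conditions
$$\Psi\in X,\qquad Q\Psi'=\Theta\Psi ,$$
where $X\subset\mathbb C^m$ is a subspace, $Q$ is the orthogonal projector onto $X$, and $\Theta$ is Hermitian on $X$. Write $\theta(x,y)=\langle x,\Theta y\rangle$, linear in $y$. The quadratic form of $H$ is $\|\psi'\|^2+\theta(\Psi,\Psi)$, defined on edgewise $H^1$ functions with $\Psi\in X$.

We fix $(X,\Theta)$ and vary the lengths. The negative eigenvalues are $-\kappa_1^2\le-\kappa_2^2\le\cdots$. We set $\kappa_k=0$ if there are fewer than $k$ of them.

### Previous results

For arbitrary lengths, Kuchment [6] proved $\kappa_1^2\le C(1+1/\ell_{\min})$, and Behrndt and Luger [4] counted the negative eigenvalues. Hussein [5] bounded each $\kappa_k$ from both sides. His general lower bounds never exceed $\|\Theta\|$, so they do not determine escape rates. Spectral convergence on compact sets, under a non-resonance condition, is proved in [7].

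To my knowledge, the rates have been classified in three situations.

- For a compact graph with $\ell_e=r_e\varepsilon$, Berkolaiko and Colin de Verdière [3] showed that each eigenvalue is bounded or has order $\pm\varepsilon^{-1}$ or $\varepsilon^{-2}$.
- For a graph with two edges, of lengths $\varepsilon$ and $1$, Berkolaiko, Borisov and King [2] found the rates $1$, $\varepsilon^{-2/3}$ and $\varepsilon^{-1}$. They conjectured the same for all graphs with two length scales.
- For $\ell_e=r_e\varepsilon$ and any number of leads, Berkolaiko, Borisov, King and Royer [1, Theorem 2.2] proved that $\varepsilon^{-1}$ and $\varepsilon^{-2/3}$ are the only escape rates. They also gave counts, formulas for the leading coefficients, and meromorphy in $\varepsilon^{1/2}$ or $\varepsilon^{1/3}$.

### What is new

We extend each part of the theorem of [1].

- **Theorem A** gives the rates and counts for all $\ell\in(0,\infty)^n$, with constants independent of $\ell$.
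- **Theorem B** gives the leading coefficients with any number of length scales. No power law is assumed.
- **Theorem C** gives convergent expansions when the lengths are integer powers of $\varepsilon$. Only square, cube and fourth roots of $\varepsilon$ are needed.
- **Theorem D** extends the classification of [3], including the positive spectrum, to arbitrary ratios of lengths.

Section 8 shows that the new rates occur. It also shows that the $\varepsilon^{-2/3}$ coefficient in [1] needs an additional matrix factor.

The main observation is that the eigenvalues of the decoupled Dirichlet-to-Neumann map are ordered in the same way at every negative energy. One triangular change of basis therefore splits the problem, up to constants, into blocks of size one and two, at all energies at once.

## 2. Results

### Modes and links

Label the edges so that $\ell_1\le\dots\le\ell_n$. There are finitely many orderings, so this does not affect the uniformity of constants.

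On the two ends of edge $e$, take the *even mode* $e^+=(1,1)/\sqrt2$ and the *odd mode* $e^-=(1,-1)/\sqrt2$. Each lead has one mode, its coordinate vector. List the modes in the order
$$1^+,\dots,n^+,\quad\text{leads},\quad n^-,\dots,1^- .$$
Call this orthonormal basis $u_1,\dots,u_m$, and identify each mode with its index. Define the weights
$$w_{e^+}(\kappa)=\kappa\tanh\frac{\kappa\ell_e}{2},\qquad w_{\rm lead}(\kappa)=\kappa,\qquad w_{e^-}(\kappa)=\kappa\coth\frac{\kappa\ell_e}{2},$$
and put $W(\kappa)=\operatorname{diag}(w_i(\kappa))$. Then
$$0<w_1(\kappa)\le\dots\le w_m(\kappa)\qquad\text{for every }\kappa>0.\tag{1}$$

Let $X_i=X\cap\operatorname{span}(u_1,\dots,u_i)$, with $X_0=0$, and let $I=\{i:X_i\ne X_{i-1}\}$.

**Lemma 1.** *There is a basis $(x_i)_{i\in I}$ of $X$, with $x_i\in u_i+\operatorname{span}(u_1,\dots,u_{i-1})$, such that the matrix $\theta_{ij}=\theta(x_i,x_j)$ has at most one nonzero entry in each row.*

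This is the known normal form under triangular congruence [8, 9]. We include a proof in Section 3.

A *link* is a pair $(i,j)$ with $i\le j$ and $\theta_{ij}\ne0$. Distinct links have no index in common. A link is *negative* if $i<j$ or $\theta_{ii}<0$. It is *positive* if $i<j$ or $\theta_{ii}>0$. A link with $i<j$ is thus both, since its $2\times2$ block has one eigenvalue of each sign. Let $\mathcal N$ be the set of negative links.

Since the $x_i$ with $i\le a$ span $X_a$,
$$\begin{aligned}\operatorname{rank}\theta|_{X_a\times X_b}&=\#\{(i,j):i\le a,\ j\le b,\ \theta_{ij}\ne0\},\\ n_-(\theta|_{X_a})&=\#\{(i,j)\in\mathcal N:j\le a\},\end{aligned}\tag{2}$$
where $n_-$ counts negative eigenvalues. These identities determine the links and their signs from the vertex conditions and the ordering of the edges.

### Rates and counts

Assign a number $\Lambda$ to each link as follows.

| link | $\Lambda$ |
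|---|---|
| $(e^+,f^+)$, $e\le f$ | $\max\{(\ell_e\ell_f)^{-1/2},\ \ell_e^{-2/3},\ 1\}$ |
| $(e^+,\text{lead})$ | $\max\{\ell_e^{-2/3},1\}$ |
| $(e^+,f^-)$ | $\min\big\{\max\{\ell_f/\ell_e,\ \ell_f^2\},\ \max\{\ell_e^{-2/3},1\}\big\}$ |
| $(\text{lead},\text{lead})$ | $1$ |
| $(\text{lead},f^-)$ | $\min\{\ell_f^2,1\}$ |
| $(e^-,f^-)$, $e\ge f$ | $\min\{\ell_f^2,1\}$ |

For $0<s\le\infty$, let $\mathcal N_s$ be $\mathcal N$ without those links $(e^-,f^-)$ for which $\ell_e\ell_f\le s$. Let $\Lambda_k^{(s)}$ be the $k$-th largest value of $\Lambda$ on $\mathcal N_s$, counted with multiplicity, or $0$ if $|\mathcal N_s|<k$. Put $\Lambda_k=\Lambda_k^{(\infty)}$.

**Theorem A.** *There is $C>1$, depending only on the vertex conditions, such that for all lengths and all $k$,*
$$C^{-1}\Lambda_k^{(C)}\le\kappa_k^2\le C\,\Lambda_k^{(1/C)}.\tag{3}$$
*In particular, with constants independent of the lengths:*

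1. *$1+\kappa_k^2\asymp1+\Lambda_k$. Every $\Lambda_k>1$ has the form $(\ell_e\ell_f)^{-1/2}$, $\ell_e^{-2/3}$ or $\ell_f/\ell_e$.*
2. *If $\ell_n\le C^{-1/2}$, there are exactly $|\mathcal N_\infty|$ negative eigenvalues, and $\kappa_k^2\asymp\Lambda_k$ for all of them.*

The two lists in (3) differ only if some link $(e^-,f^-)$ has $C^{-1}<\ell_e\ell_f\le C$. Such a window is unavoidable because an eigenvalue can cross zero there. For example, the positive root of $\kappa\coth(\kappa\ell/2)=1$ disappears at $\ell=2$.

For power laws $\ell_e=r_e\varepsilon^{\alpha_e}$ with real $\alpha_e$, every escaping eigenvalue therefore has order $\varepsilon^{-\beta}$, where $\beta$ is one of
$$\tfrac12(\alpha_e+\alpha_f),\qquad \tfrac23\alpha_e,\qquad \alpha_e-\alpha_f .$$

### Leading coefficients

Let the ordered lengths and a scale $K>0$ depend on a parameter $\varepsilon\to0$, possibly along a sequence. We look for eigenvalues with $\kappa\asymp K$. Assume:

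- **(R1)** $K\to\infty$ or $\ell_n\to0$.
- **(R2)** $K\ell_e\to b_e\in[0,\infty]$ for each $e$.
- **(R3)** There are positive $t_1(\varepsilon)\le\dots\le t_m(\varepsilon)$ such that each $w_i(K)/t_i$ has a limit in $(0,\infty)$. Moreover, each quotient $t_i/t_j$ and each product $t_it_j$ is identically $1$ or tends to $0$ or $\infty$.

Conditions (R2) and (R3) always hold along a subsequence. To obtain (R3), make all quotients of the $2m$ sequences $w_i(K)^{\pm1}$ converge in $[0,\infty]$. Then choose one representative for each class of comparable sequences. Use reciprocal representatives for reciprocal classes, and $1$ for a self-reciprocal class.

The limits $\omega_i(\rho)=\lim w_i(K\rho)/t_i$ exist locally uniformly in $\operatorname{Re}\rho>0$. For $\ell_e=r_e\varepsilon^{\alpha_e}$ and $K=\varepsilon^{-\gamma}$, no subsequence is needed, and we use the following values.

| mode | $t_i$ | $\omega_i(\rho)$ | $\delta_i$ |
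|---|---|---|---|
| $e^+$ with $b_e=0$ | $\varepsilon^{\alpha_e-2\gamma}$ | $r_e\rho^2/2$ | 2 |
| $e^+$, $e^-$ with $0<b_e<\infty$ | $\varepsilon^{-\gamma}$ | $\rho\tanh(b_e\rho/2)$, $\ \rho\coth(b_e\rho/2)$ | 1 |
| lead, or $e^\pm$ with $b_e=\infty$ | $\varepsilon^{-\gamma}$ | $\rho$ | 1 |
| $e^-$ with $b_e=0$ | $\varepsilon^{-\alpha_e}$ | $2/r_e$ | 0 |

For a general family, $\omega_i$ has the same form up to a positive constant factor. The label $\delta_i$ is $2$, $1$ or $0$ according as $t_i/K$ tends to zero, a positive number, or infinity.

A *level* is a maximal set of indices with the same $t_i$. Call a link *strong*, *balanced* or *weak* according as $t_it_j\to0$, $t_it_j\equiv1$ or $t_it_j\to\infty$. Let $J\subset I$ consist of the indices that lie in no strong link. Let $\hat x_i$ be $x_i$ with all coordinates outside the level of $i$ set to zero.

With $\Omega=\operatorname{diag}(\omega_i)$, define $J\times J$ matrices by
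$$G_{ij}(\rho)=\langle\hat x_i,\Omega(\rho)\hat x_j\rangle,\qquad B_{ij}=\begin{cases}\theta_{ij}&\text{if }t_it_j\equiv1,\\0&\text{otherwise,}\end{cases}\qquad M_0(\rho)=B+G(\rho).$$
The $\hat x_i$ are linearly independent. Hence $G(\rho)$ is positive definite for $\rho>0$. It is block diagonal with respect to the levels.

**Theorem B.** *Assume (R1)–(R3). Let $\mu$ and $\nu$ be the numbers of strong and of balanced negative links. Then $\det M_0$ has exactly $\nu$ positive zeros $\rho_1\ge\dots\ge\rho_\nu$, counted with multiplicity, and*
$$\frac{\kappa_k}{K}\longrightarrow\begin{cases}\infty,&k\le\mu,\\ \rho_{k-\mu},&\mu<k\le\mu+\nu,\\0,&k>\mu+\nu.\end{cases}$$

*If every $b_e$ is $0$ or $\infty$, the zeros are explicit. Let $P=G(1)^{-1/2}BG(1)^{-1/2}$, with blocks $P_{t,t'}$ indexed by levels. Then the coefficients $\rho_k^2$ are the numbers*
$$\sigma^{4/(\delta(t)+\delta(1/t))}.\tag{4}$$
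*Here $\sigma$ runs over the nonzero singular values of the blocks $P_{t,1/t}$ with $t\to0$, and, for $t\equiv1$, over the positive eigenvalues of $-P_{1,1}$.*

When $K\to\infty$, we have $\delta(t)=2$ in (4). The coefficient is then $\sigma$, $\sigma^{4/3}$ or $\sigma^2$, corresponding to the three rates of Theorem A.

### Expansions

**Theorem C.** *Let $\ell_e=r_e\varepsilon^{\alpha_e}$ with $\alpha_e\in\mathbb Z$, and suppose $\kappa_k\asymp\varepsilon^{-\gamma}$. Assume that $\gamma>0$ or that all $\alpha_e>0$. Then $q\gamma\in\mathbb Z$ for some $q\in\{2,3,4\}$. For the least such $q$,*
$$\kappa_k=\varepsilon^{-\gamma}\varphi(\varepsilon^{1/q})+O\big(\exp(-c\,\varepsilon^{-1/4})\big),$$
*where $c>0$, $\varphi$ is analytic at $0$, and $\varphi(0)>0$. The remainder is absent if $\alpha_e\ge\gamma$ for every finite edge.*

### The whole spectrum of a small compact graph

**Theorem D.** *Let $p=0$ and $d=\dim X_n$. There is $L_0>0$, depending only on the vertex conditions, such that the following holds whenever $\ell_n\le L_0$. The first $d$ eigenvalues $\lambda_1\le\dots\le\lambda_d$ of $H$ consist of:*

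- *the $|\mathcal N_\infty|$ negative eigenvalues of Theorem A;*
- *the eigenvalue $0$, once for each even mode in $I$ that lies in no link;*
- *one positive eigenvalue $\asymp\min\{(\ell_e\ell_f)^{-1/2},\ \ell_n^{-2}\}$ for each positive link $(e^+,f^+)$.*

*The others satisfy $\lambda_{d+j}\asymp j^2\ell_n^{-2}$ for $j\ge1$. The constants are independent of $j$ and of the lengths.*

## 3. Preliminaries

**Proof of Lemma 1.** Start with any basis of the required triangular form. Adding a multiple of an earlier vector to a later one preserves this form. Let $i$ be the least index not yet set aside. There are three cases.

If row $i$ of $(\theta_{ij})$ vanishes, set $i$ aside.

If $\theta_{ii}\ne0$, replace every other remaining $x_k$ by $x_k-(\theta_{ik}/\theta_{ii})x_i$, and set $i$ aside.

Otherwise, let $j>i$ be least with $\theta_{ij}\ne0$. Replace $x_j$ by $x_j-\frac{\theta_{jj}}{2\theta_{ji}}x_i$, which makes $\theta_{jj}=0$. Then replace every other remaining $x_k$ by
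$$x_k-\frac{\theta_{ik}}{\theta_{ij}}x_j-\frac{\theta_{jk}}{\theta_{ji}}x_i .$$
This is triangular because $\theta_{ik}=0$ for $k<j$. Set $i$ and $j$ aside.

In each case the vectors set aside are $\theta$-orthogonal to the remaining ones. Induction finishes the proof. ∎

Define
$$M(\kappa)=\big(\theta_{ij}+\langle x_i,W(\kappa)x_j\rangle\big)_{i,j\in I}.$$
The next lemma is the standard Dirichlet-to-Neumann reduction [1, 4, 5].

**Lemma 2.** *Let $\lambda=-\kappa^2\neq0$ be real and below the spectrum of the Laplacian with Dirichlet conditions at all edge ends. Then $H$ has $n_-(M(\kappa))$ eigenvalues below $\lambda$, and $\dim\ker(H-\lambda)=\dim\ker M(\kappa)$.*

*Proof.* Each $\psi$ in the form domain is uniquely $\psi_0+\chi$, where $\psi_0$ vanishes at all edge ends and $\chi$ is the $L^2$ solution of $-\chi''=\lambda\chi$ with boundary values $\Psi$. Solving on each edge shows that the inward derivatives of $\chi$ are $-W(\kappa)\Psi$. Integration by parts gives
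$$\|\psi'\|^2+\theta(\Psi,\Psi)-\lambda\|\psi\|^2=\big(\|\psi_0'\|^2-\lambda\|\psi_0\|^2\big)+\theta(\Psi,\Psi)+\langle\Psi,W(\kappa)\Psi\rangle .$$
The bracket is positive definite. So the form of $H-\lambda$ has the same negative index and nullity as $M(\kappa)$. ∎

**Lemma 3.** *There is $c_0\ge1$, depending only on the basis $(x_i)$, with the following property. If $Y=\operatorname{diag}(y_i)$ with $0\le y_1\le\dots\le y_m$, and $x=\sum_{i\in I}z_ix_i$, then*
$$c_0^{-1}\sum_{i\in I}y_i|z_i|^2\le\langle x,Yx\rangle\le c_0\sum_{i\in I}y_i|z_i|^2 .$$

*Proof.* Let $T$ be the invertible upper triangular matrix with columns $x_i$ for $i\in I$ and $u_i$ for $i\notin I$. Extend $z$ by zero, so that $x=Tz$. Let $\Pi_k$ be the orthogonal projector onto $\operatorname{span}(u_k,\dots,u_m)$.

Triangularity gives $\Pi_kT^{\pm1}=\Pi_kT^{\pm1}\Pi_k$. With $c_0=\max(\|T\|,\|T^{-1}\|)^2$, it follows that
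$$c_0^{-1}\|\Pi_kz\|^2\le\|\Pi_kx\|^2\le c_0\|\Pi_kz\|^2.$$
Multiply by $y_k-y_{k-1}\ge0$, where $y_0=0$, and sum over $k$. ∎

## 4. Proof of Theorem A

For $\kappa>0$, let $N(\kappa)=\#\{k:\kappa_k>\kappa\}$. By Lemma 2, $N(\kappa)=n_-(M(\kappa))$. Put
$$v_{e^+}=\min(\kappa^2\ell_e,\kappa),\qquad v_{\rm lead}=\kappa,\qquad v_{e^-}=\max(1/\ell_e,\kappa).$$
Since $\frac13\min(y,1)\le\tanh(y/2)\le\min(y,1)$ for $y>0$, we have $v_i/3\le w_i\le3v_i$. By (1) and Lemma 3,
$$(\theta_{ij})+(3c_0)^{-1}\operatorname{diag}(v_i)\ \le\ M(\kappa)\ \le\ (\theta_{ij})+3c_0\operatorname{diag}(v_i).$$

For $a>0$, the matrix $(\theta_{ij})+a\operatorname{diag}(v_i)$ is a direct sum over links and unlinked indices. The block of a negative link $(i,j)$ has one negative eigenvalue if $a^2v_iv_j<|\theta_{ij}|^2$, and none otherwise. All other blocks are positive. Hence, for some $A>1$ independent of $\kappa$ and of the lengths,
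$$\#\{(i,j)\in\mathcal N:v_iv_j<A^{-1}\}\le N(\kappa)\le\#\{(i,j)\in\mathcal N:v_iv_j<A\}.\tag{5}$$

For the first five rows of the table defining $\Lambda$, the product $g(\kappa)=v_iv_j$ is, in order,

- $\min(\kappa^4\ell_e\ell_f,\ \kappa^3\ell_e,\ \kappa^2)$,
- $\min(\kappa^3\ell_e,\ \kappa^2)$,
- $\max\{\min(\kappa^2\ell_e/\ell_f,\ \kappa/\ell_f),\ \min(\kappa^3\ell_e,\ \kappa^2)\}$,
- $\kappa^2$,
- $\max(\kappa/\ell_f,\ \kappa^2)$.

In the sixth row, $v_iv_j=\max\{(\ell_e\ell_f)^{-1},g(\kappa)\}$, where $g(\kappa)=\max(\kappa/\ell_f,\kappa^2)$.

In all six cases, $g(\kappa)/\kappa$ is nondecreasing and $g(\sqrt\Lambda)=1$. So $\kappa<\sqrt\Lambda/A$ implies $g<1/A$, and $g<A$ implies $\kappa<A\sqrt\Lambda$. With $C=A^2$, inequality (5) gives
$$\#\{(i,j)\in\mathcal N_C:\kappa^2<\Lambda/C\}\le N(\kappa)\le\#\{(i,j)\in\mathcal N_{1/C}:\kappa^2<C\Lambda\}.$$
Since $\kappa_k>\kappa$ exactly when $N(\kappa)\ge k$, this proves (3).

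Links $(e^-,f^-)$ have $\Lambda\le1$, so $\max(1,\Lambda_k^{(s)})$ does not depend on $s$. This gives the estimate in statement 1. The list of values exceeding $1$ is clear except in the third row. There $\Lambda>1$ forces $\ell_e<1$. If also $\ell_f^2>\ell_f/\ell_e$, then $\ell_f^2>\ell_e^{-2}$, and so $\Lambda=\ell_e^{-2/3}$.

Finally, $\ell_n\le C^{-1/2}$ implies $\mathcal N_C=\mathcal N_{1/C}=\mathcal N_\infty$. This gives statement 2. ∎

## 5. Proof of Theorem B

We use diagonal rescaling, a standard device in matrix perturbation theory (see, for example, [10]). In the basis of Lemma 1 it requires no genericity assumption.

**Step 1: the limit matrix.** Define $D=\operatorname{diag}(D_i)_{i\in I}$ as follows. For $i\in J$, put $D_i=t_i^{-1/2}$. For a strong link $(i,j)$, put $D_i=(t_j/t_i)^{1/4}$ and $D_j=1/D_i$.

Then $D_iD_j\theta_{ij}$ equals $\theta_{ij}$ on strong and balanced links, and tends to zero on weak links. On a strong link,
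$$D_i^2t_i=D_j^2t_j=(t_it_j)^{1/2}\to0.$$

Let $\mathbf t=\operatorname{diag}(t_1,\dots,t_m)$. The vector $x_i$ has nonzero coordinates only at indices $k\le i$, where $t_k\le t_i$. Therefore $D_i\mathbf t^{1/2}x_i$ tends to $\hat x_i$ if $i\in J$, and to $0$ otherwise. Since $\mathbf t^{-1}W(K\rho)\to\Omega(\rho)$, we obtain
$$DM(K\rho)D\longrightarrow S\oplus M_0(\rho)\tag{6}$$
locally uniformly in $\operatorname{Re}\rho>0$. Here $S=(\theta_{ij})_{i,j\in I\setminus J}$ is invertible and $n_-(S)=\mu$.

**Step 2: transversality.** Call an index $i$ *low* if $t_i$ is bounded. By (R1),
$$w_{e^-}(K)\ge\max(K,2/\ell_e)\to\infty,$$
so no odd mode is low. From the form of $\omega_i$, each low index satisfies
$$\omega_i'>0,\qquad \omega_i(\rho)\le C\rho\ \ (\rho\le1),\qquad \omega_i(\rho)\ge c\rho\ \ (\rho\ge1).\tag{7}$$
All the $\omega_i$ are positive and nondecreasing on $(0,\infty)$. Every balanced link contains a low index.

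We claim that for $\rho>0$ and either sign,
$$G'(\rho)\ \text{ is positive definite on }\ \ker\big(G(\rho)\pm B\big).\tag{8}$$
Indeed, $G'\ge0$. Suppose $z$ lies in this kernel and $\langle z,G'z\rangle=0$. By (7), $G'$ is positive definite on each low level, so $z_i=0$ for all low $i$. Then $\langle z,Bz\rangle=0$. Hence $\langle z,Gz\rangle=0$, and $z=0$.

By Rellich's theorem [11, Theorem II.6.1], the eigenvalues and eigenvectors of the analytic Hermitian family $M_0(\rho)$ can be chosen analytic. By (8), a branch that vanishes does so with positive derivative. Thus the positive zeros of $\det M_0$ are isolated, and $n_-(M_0)$ drops at each of them by the order of the zero.

**Step 3: the number of zeros.** Let $E$ be diagonal, with entries $\rho^{-1/4}$, $1$ or $\rho^{1/4}$ according as $t_i\to0$, $t_i\equiv1$ or $t_i\to\infty$. Then $EBE=B$. By (7) and the monotonicity of the $\omega_i$,
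$$EG(\rho)E=O(\rho^{1/2})\quad(\rho\to0),\qquad EG(\rho)E\ge c\rho^{1/2}\quad(\rho\to\infty).$$
So $n_-(M_0(\rho))=0$ for large $\rho$. For small $\rho$, the matrix $EM_0E$ is a small nonnegative perturbation of $B$, so $n_-(M_0(\rho))=n_-(B)=\nu$. By Step 2 there are exactly $\nu$ positive zeros, and
$$n_-(M_0(\rho))=\#\{k:\rho_k>\rho\}.$$

**Step 4: conclusion.** Fix $\rho>0$ different from every $\rho_k$. The limit in (6) is then invertible. By Lemma 2, for small $\varepsilon$,
$$N(K\rho)=\mu+\#\{k:\rho_k>\rho\}.$$
This gives the stated limits.

If every $b_e$ is $0$ or $\infty$, the block of $G(\rho)$ on level $t$ is $\rho^{\delta(t)}$ times that of $G(1)$. So $M_0$ is congruent, by a constant matrix, to $P+\bigoplus_t\rho^{\delta(t)}\mathrm{Id}$. Apart from positive blocks, this is the direct sum of $P_{1,1}+\rho^{\delta(1)}\mathrm{Id}$ and the matrices
$$\begin{pmatrix}\rho^{\delta(t)}\mathrm{Id}&P_{t,1/t}\\P_{t,1/t}^*&\rho^{\delta(1/t)}\mathrm{Id}\end{pmatrix},\qquad t\to0 .$$
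The singular value decomposition gives (4). ∎

## 6. Proof of Theorem C

Take $K=\varepsilon^{-\gamma}$. By Theorem B there is a balanced link, and $\varepsilon^\gamma\kappa_k$ tends to a positive zero $\rho_*$ of $\det M_0$. Let $h$ be the order of this zero.

**Step 1: exponents and parity.** Write $t_i=\varepsilon^{a_i}$. From the table, $a_i\in\mathbb Z-\delta_i\gamma$. On a balanced link $(i,j)$ we have $\delta_i\ge\delta_j$, and $\delta_i\ge1$ because $i$ is low. Also $(\delta_i+\delta_j)\gamma\in\mathbb Z$. This proves that $q$ exists.

Put $\tau=\varepsilon^{1/q}$ and $s_i=qa_i\in\mathbb Z$, so that $t_i=\tau^{s_i}$. We claim that *the integers $s_i$, for $i$ in a balanced link, all have the same parity.*

If $\gamma\in\mathbb Z$, then $q=2$ and every $s_i$ is even. Suppose $\gamma\notin\mathbb Z$. Then $(\delta_i,\delta_j)=(1,0)$ is impossible on a balanced link. So is $(1,1)$, which would force $\gamma=0$.

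- If $q$ is $2$ or $4$, then $(2,1)$ is also impossible. Both labels are even, and hence so are $s_i$ and $s_j$.
- If $q=3$, only $(2,1)$ is possible. Then $s_i=3\gamma$ and $s_j=-3\gamma$ on every balanced link.

This proves the claim.

**Step 2: an analytic equation.** In $M(K\rho)$, replace both weights of each edge with $\alpha_e<\gamma$ by $\kappa=K\rho$. On the other edges, $\kappa\ell_e=r_e\rho\,\tau^{q(\alpha_e-\gamma)}$, with a nonnegative integer exponent. So every weight now has the form $\tau^{s_i}\omega_i(\rho,\tau)$. Here $\omega_i(\rho,\tau)$ is holomorphic near $(\rho_*,0)$, is real for real arguments, and equals $\omega_i(\rho)$ at $\tau=0$.

Call the resulting matrix $\widetilde M(\rho,\tau)$, and put
$$\Phi(\rho,\tau)=\tau^{-\sum_{i\in J}s_i}\det\widetilde M(\rho,\tau).$$
This function has at most a pole along $\tau=0$. For $\tau>0$ it equals $\det(D\widetilde MD)$. By the proof of (6), it tends to $\det S\cdot\det M_0(\rho)$ as $\tau\downarrow0$. Hence $\Phi$ is holomorphic near $(\rho_*,0)$. By the Weierstrass and Puiseux theorems, its $h$ zeros near $\rho_*$ are convergent Puiseux series $\varphi_1(\tau),\dots,\varphi_h(\tau)$.

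**Step 3: the zeros are real for both signs of $\tau$.** For real $\tau\ne0$, form $D$ using $t_i=|\tau|^{s_i}$. The proof of (6) shows that $D\widetilde MD$ converges, uniformly for $\rho$ near $\rho_*$, to
$$A_+=S\oplus(B+G)\quad\text{as }\tau\downarrow0,\qquad A_-=S\oplus(B+G_-)\quad\text{as }\tau\uparrow0 .$$
Here $G_-$ is $G$ with the block of each level multiplied by $(-1)^{s_i}$.

Levels that meet no balanced link contribute invertible direct summands. By Step 1, all other levels carry the same sign. On their sum, $B+G_-$ therefore equals $G+B$ or $-(G-B)$. By (8), $A_\pm'(\rho_*)$ is definite on $\ker A_\pm(\rho_*)$.

Suppose there were nonreal zeros $\zeta_j\to\rho_*$ at real parameters $\tau_j\to0$, which we may take of one sign. Choose unit null vectors $z_j$ of $D\widetilde MD$ at $(\zeta_j,\tau_j)$. Along a subsequence, $z_j\to z\in\ker A_\pm(\rho_*)$. The holomorphic function
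$$\rho\mapsto\langle z_j,D\widetilde M(\rho,\tau_j)Dz_j\rangle$$
is real on the real axis, so it vanishes at both $\zeta_j$ and $\bar\zeta_j$. Passing to the limit gives $\langle z,A_\pm'(\rho_*)z\rangle=0$. This contradicts definiteness.

We now use Rellich's classical argument. Write a zero as $\sum_jc_j\tau^{j/N}$. It is real for $\arg\tau=0$ and for $\arg\tau=\pi$. Hence both $c_j$ and $c_je^{i\pi j/N}$ are real, so $c_j=0$ unless $N$ divides $j$. Each $\varphi_j$ is therefore analytic. In particular, the order of $\varphi_1(\tau),\dots,\varphi_h(\tau)$ is constant for small $\tau>0$.

**Step 4: return to $M$.** By (6) and Hurwitz's theorem, $\det(DM(K\rho)D)$ has exactly $h$ zeros near $\rho_*$. By Theorem B and Lemma 2, they are the $h$ numbers $\varepsilon^\gamma\kappa_l$ that tend to $\rho_*$. If no weight was replaced in Step 2, the proof is complete.

Otherwise, $\gamma-\alpha_e\ge1/4$ on each affected edge. So, uniformly near $\rho_*$,
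$$\det(DM(K\rho)D)-\Phi(\rho,\tau)=O\big(\exp(-c\,\varepsilon^{-1/4})\big).$$
Let $\eta=\exp(-c\,\varepsilon^{-1/4}/(2h))$. Near $\rho_*$ and outside the discs of radius $\eta$ about the points $\varphi_j(\tau)$, we have $|\Phi|\ge c'\eta^h$. By Rouché's theorem, the two functions have equally many zeros in each component of the union of these discs. Their ordered real zeros therefore differ by at most $2h\eta$. Multiplying by $\varepsilon^{-\gamma}$ and decreasing $c$ completes the proof. ∎

## 7. Proof of Theorem D

Let $0<\lambda=\xi^2\le c_1\ell_n^{-2}$, where $c_1\le1$ is a small constant. Lemma 2 applies with $\kappa=i\xi$. Now $W=W_{\rm o}-W_{\rm e}$, where

- $W_{\rm e}$ has entries $\xi\tan(\xi\ell_e/2)\asymp\lambda\ell_e$ on the even modes and zero elsewhere;
- $W_{\rm o}$ has entries $\xi\cot(\xi\ell_e/2)\asymp1/\ell_e$ on the odd modes and zero elsewhere.

Put $\eta=1/(2c_0^2)$, and choose $c_1$ so that $\tan^2(\xi\ell_n/2)\le\eta$. Then both $W_{\rm o}$ and $W_{\rm e}+\eta W_{\rm o}$ have nonnegative, nondecreasing diagonals. Apply Lemma 3 to the two terms of
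$$W=(1+\eta)W_{\rm o}-(W_{\rm e}+\eta W_{\rm o}).$$
With the diagonal matrices restricted to $I$, this gives
$$(2c_0)^{-1}W_{\rm o}-c_0W_{\rm e}\ \le\ M(i\xi)-(\theta_{ij})\ \le\ 2c_0W_{\rm o}-c_0^{-1}W_{\rm e}.$$
Thus $M(i\xi)$ lies between two matrices $(\theta_{ij})+\operatorname{diag}(y_i)$ with $-y_{e^+}\asymp\lambda\ell_e$ and $y_{e^-}\asymp1/\ell_e$. We count their negative eigenvalues block by block.

- A block containing only odd modes contributes none, if $L_0$ is small.
- An unlinked even mode contributes one.
- A link $(e^+,f^-)$ contributes one, because its determinant is negative.
- A link $(i,j)=(e^+,f^+)$ contributes one if it is negative. In addition, it contributes one if it is positive and $y_iy_j>|\theta_{ij}|^2$.

Let $d_0$ be the number of unlinked even modes in $I$. For a constant $C$, the number of eigenvalues below $\lambda$ lies between the two numbers
$$|\mathcal N_\infty|+d_0+\#\{\text{positive links }(e^+,f^+):\lambda>C^{\pm1}(\ell_e\ell_f)^{-1/2}\}.\tag{9}$$
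Letting $\lambda\downarrow0$ and using Theorem A shows that $\dim\ker H=d_0$.

Counting the even modes in $I$ gives
$$d=|\mathcal N_\infty|+d_0+\#\{\text{positive links }(e^+,f^+)\}.$$
So (9) implies $\lambda_{d+1}\ge c_1\ell_n^{-2}$. It also gives the claimed lower bounds for the positive eigenvalues among the first $d$. It gives the corresponding upper bound whenever $C(\ell_e\ell_f)^{-1/2}<c_1\ell_n^{-2}$.

Testing with Dirichlet eigenfunctions of the longest edge gives $\lambda_j\le\pi^2j^2\ell_n^{-2}$. This supplies all remaining upper bounds. Finally, the decoupled Dirichlet form domain has codimension at most $m$ in the form domain of $H$. Hence
$$\lambda_j\ge\frac{\pi^2(j-m)^2}{(n\ell_n)^2}\qquad(j>m).$$
Together with the bound on $\lambda_{d+1}$, this proves $\lambda_{d+j}\asymp j^2\ell_n^{-2}$. ∎

## 8. Consequences and examples

### 8.1 The single-scale core

Let $\ell_e=r_e\varepsilon$, as in [1]. Put $Z_1=X_n$, $Z_2=X_{n+p}$ and $Z_3=X$. Let $R_{ab}=\operatorname{rank}\theta|_{Z_a\times Z_b}$ and $\nu_a=n_-(\theta|_{Z_a})$. By Theorem A and (2), the entire negative spectrum for small $\varepsilon$ is as follows.

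| order of $-\lambda$ | links | number of eigenvalues |
|---|---|---|
| $\varepsilon^{-1}$ | even–even | $\nu_1$ |
| $\varepsilon^{-2/3}$ | even–lead | $R_{12}-R_{11}$ |
| $1$ | even–odd, lead–lead | $\nu_2-\nu_1+R_{13}-2R_{12}+R_{11}$ |
| $\varepsilon^{2}$ | lead–odd | $R_{23}-R_{22}-R_{13}+R_{12}$ |

Theorems B and C apply to all four families. The first two rows recover the counts of [1], and Theorem C recovers its meromorphy statement.

To compare coefficients, let $R=\sum_e\frac{r_e}{2}u_{e^+}u_{e^+}^*$, and let $\Pi$ be the projector onto the lead modes. For $\gamma=1/2$, Theorem B gives the pencil $\theta+\rho^2R$ on $Z_1$, in agreement with [1].

For $\gamma=1/3$, let $V_0$ be an orthonormal frame of the kernel $Z_0$ of $\theta|_{Z_1}$, and let $V_2$ be one of $Z_2\ominus Z_1$. Put
$$L=V_0^*RV_0,\qquad Y=V_2^*\Theta V_0,\qquad \Gamma=V_2^*\Pi V_2>0 .$$
The vectors $x_i$ indexed by even modes in $J$ form a basis of $Z_0$. Those indexed by leads form a basis of $Z_2$ modulo $Z_1$. Both $\Pi x$ and the pairing of $x$ with $Z_0$ under $\theta$ depend only on $x$ modulo $Z_1$. So, apart from a positive block, $M_0(\rho)$ is congruent to
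$$\begin{pmatrix}\rho^2L&Y^*\\Y&\rho\,\Gamma\end{pmatrix}.$$
Therefore $\lambda\sim-c^{2/3}\varepsilon^{-2/3}$, where $c$ runs over the positive eigenvalues of
$$L^{-1/2}\,Y^*\,\Gamma^{-1}\,Y\,L^{-1/2}.\tag{10}$$

The formula in [1, Theorem 2.2(ii)] is (10) without $\Gamma^{-1}$. The proof of Proposition 7.1 there takes $\Gamma$ to be the identity, which holds only when $Z_2\ominus Z_1$ lies in the span of the lead modes.

The factor is needed in general. Take two edges of length $\varepsilon$ and one lead. Let $X$ have the orthonormal basis $u_{1^+}$, $(u_{2^+}+u_{\rm lead})/\sqrt2$, and let $\Theta$ exchange these two vectors. The exact eigenvalue equation is
$$w(w+\kappa)=2,\qquad w=\kappa\tanh(\kappa\varepsilon/2).$$
Hence $\lambda\sim-4^{2/3}\varepsilon^{-2/3}$, as (10) predicts. The formula of [1] gives $-2^{2/3}\varepsilon^{-2/3}$. The rates and counts in [1] are unaffected.

### 8.2 All three rates occur

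Join edges $[0,a]$ and $[0,b]$ at $0$ by
$$\psi_1'(0)=\psi_2(0),\qquad\psi_2'(0)=\psi_1(0),$$
a coupling of the type used in [2]. Impose a Neumann condition at $a$. With a Neumann or a Dirichlet condition at $b$, the negative eigenvalue solves, respectively,
$$\kappa^2\tanh(\kappa a)\tanh(\kappa b)=1\qquad\text{or}\qquad\kappa^2\tanh(\kappa a)\coth(\kappa b)=1 .$$

Take $a=\varepsilon$ and $b=\varepsilon^\alpha$. For $1/3<\alpha\le1$, these equations give $\lambda\sim-(ab)^{-1/2}$ and $\lambda\sim-b/a$. For $\alpha=1/3$, they give $\lambda\sim-\rho^2a^{-2/3}$, where $\rho^3\tanh\rho=1$ or $\rho^3\coth\rho=1$.

Thus every rate $\ell_{\min}^{-\beta}$ with $0<\beta\le1$ occurs on a graph with two edges. The hyperbolic functions in Theorem B are also needed.

### 8.3 Lengths of order one and of order $\varepsilon$

Suppose every $\alpha_e$ is $0$ or $1$. The table for $\Lambda$ shows that each negative eigenvalue is bounded or has order $\varepsilon^{-2/3}$ or $\varepsilon^{-1}$. This proves the conjecture of [2] on escape rates with the long edges finite, as they are in that paper.

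A bounded eigenvalue may tend to zero. The Dirichlet example above, with $a=1$ and $b=\varepsilon$, has $\lambda\sim-\varepsilon$.

### 8.4 Fourth roots are needed

Take a star with two edges of lengths $\varepsilon^2$ and $\varepsilon$, with Neumann conditions at their outer ends, and one lead. Number them $1,2,3$. At the centre impose
$$\psi_1'=\psi_2+\psi_3,\qquad \psi_2'=\psi_3'=\psi_1 .$$
The eigenvalue equation is
$$\kappa^2\tanh(\kappa\varepsilon^2)\tanh(\kappa\varepsilon)=1+\tanh(\kappa\varepsilon).$$
It gives
$$\lambda=-\varepsilon^{-3/2}\big(1+\tfrac12\varepsilon^{1/4}+O(\varepsilon^{1/2})\big).$$
So the case $q=4$ in Theorem C cannot be omitted.
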